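\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title{Harris recurrence implies wide-sense regeneration\\ after an arbitrarily small random delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qu and Glynn recently showed that a Harris recurrent Markov process in continuous time need not be wide-sense regenerative. We prove that this failure always disappears once the starting time is slightly uncertain. Every Harris recurrent process, observed from an independent time uniform on $(0,\varepsilon)$, is wide-sense regenerative, with iid cycle lengths whose mean is finite in the positive recurrent case. We also give a necessary and sufficient condition for regeneration without the delay, and use it to settle the question for generalized semi-Markov processes. For these, Harris recurrence implies regeneration if no clock law has a singular continuous part, or if every clock law has an absolutely continuous part, and under no other condition on the Lebesgue types of the clocks. The exceptions include an explicit $GI/GI/1/2$ queue.
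\end{abstract}

\section{Introduction}

Wide-sense regeneration reduces questions about a Markov process to a scalar renewal equation. In discrete time it follows from Harris recurrence by splitting \citep{athreya1978,nummelin1978}. In continuous time, splitting produces one-dependent cycles \citep{sigman1990}, but the time at which a cycle starts may be dependent on the state in which it starts. Whether this dependence can always be removed was an open problem \citep{glynn2011} until \citet{qu2026} constructed a process on an uncountable graph for which it cannot. Their example leaves open how much of the regenerative structure survives in general, which processes keep all of it, and whether the queueing models that motivated the problem are affected.

We answer these three questions. The main result is that \emph{every} Harris recurrent process regenerates if its time origin is randomized, by however small an amount.

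\textbf{Recurrence and regeneration.} Let $X$ be a time-homogeneous strong Markov process with right-continuous paths in a Borel subset $\cS$ of a Polish space. Write $P_x$ and $P_\mu$ for its laws, $P_t$ for its Borel transition function, and $\Theta_tX=X(t+\cdot)$. A \emph{randomized} stopping time may use auxiliary variables independent of $X$.

\begin{definition}[Harris recurrence]
We call $X$ \emph{Harris recurrent} if there is a probability measure $\eta$ such that, from every initial state, $X$ almost surely spends an infinite amount of time in each set of positive $\eta$-measure.
\end{definition}

Such a process has a $\sigma$-finite invariant measure $\varpi$, unique up to a factor \citep{azema1967}. It is \emph{positive} recurrent if $\varpi$ is finite.

\begin{definition}[Wide-sense regeneration]\label{def:ws}
We call $X$ \emph{wide-sense regenerative under $P_\mu$} if there are finite randomized stopping times $R_0<R_1<\cdots$ such that $\Theta_{R_n}X$ is independent of $R_n$ and its law does not depend on $n$.
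\end{definition}

This is the notion used by \citet{qu2026}, and the one our negative results exclude. Our positive results give more.

\begin{definition}[Regeneration measure]
An initial law $\mu$ \emph{leads to} $\nu$ if, under $P_\mu$, there is a finite randomized stopping time $R>0$ such that $X(R)$ has law $\nu$ and is independent of $R$. We call $\nu$ a \emph{regeneration measure} if it leads to itself, by a time $R$ whose mean is finite whenever $X$ is positive recurrent.
\end{definition}

Suppose that $\mu$ leads to a regeneration measure $\nu$. Apply the stopping rule for $\mu$ once and then the rule for $\nu$ repeatedly, with fresh auxiliary variables each time. By the strong Markov property and induction,
\[
R_0,\quad R_1-R_0,\quad\dots,\quad R_n-R_{n-1},\quad \Theta_{R_n}X
\]
are independent, the cycle lengths are iid, and $\Theta_{R_n}X$ has law $P_\nu$. This is wide-sense regeneration in the full sense of \citet{thorisson2000} and \citet{asmussen2003}. In particular, $z(t)=\E_\nu f(X(t))$ solves the renewal equation
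\[
z(t)=\E_\nu[f(X(t));R>t]+\int_{[0,t]}z(t-s)P_\nu(R\in ds).
\]

\textbf{Regeneration after a small delay.} Our main result needs no aperiodicity, smoothness or moment assumption.

\begin{theorem}\label{thm:delay}
Every Harris recurrent process $X$ has a regeneration measure $\nu$ with the following property. If $X(0)$ has any law, and $V\geq0$ is independent of $X$ and has a lower semicontinuous density, then the law of $X(V)$ leads to $\nu$.

In particular, for every initial state and every $\varepsilon>0$, if $V$ is uniform on $(0,\varepsilon)$, then $\Theta_VX$ is wide-sense regenerative. Its cycle lengths are iid, with finite mean if $X$ is positive recurrent.
\end{theorem}

The delay makes the joint law of time and state smooth in the time variable. We repeatedly stop a part of this law that factorizes, and let further cycles flatten what remains. The finite mean comes from building $\nu$ out of a smoothing kernel adapted to $X$, whose Fourier transform is small at the frequencies that $X$ fails to damp.

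Randomizing the time origin is a familiar device in the theory of $\varepsilon$-couplings \citep{thorisson2000}, and the Markov renewal theorem is known to hold under Harris recurrence alone \citep{shurenkov1984,alsmeyer1994}. Those results concern limits and do not supply an embedded renewal process. The idea of removing matched parts of regular densities is borrowed from coupling arguments such as that of \citet{young1999}.

\textbf{Regeneration without delay.} Let
\[
U_x(dt,dy)=dt\,P_t(x,dy),\qquad t\geq0.
\]
For measures $\alpha$ on $\R$ and $\beta$ on $\R\times\cS$, let $\alpha*\beta$ denote convolution in the time variable.

\begin{theorem}\label{thm:criterion}
For a Harris recurrent process, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a regeneration measure to which every initial law leads.
\item For each $x$ in a set of positive $\eta$-measure, there is a finite random time $T_x$ on an extension of $P_x$, not necessarily a stopping time, such that $\Theta_{T_x}X$ is independent of $T_x$ and its law does not depend on $x$.
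\item There are a set $K$ with $\eta(K)>0$, a non-zero measure $\beta$ on $[0,\infty)\times\cS$, and non-zero measures $\alpha_x$ on $[0,\infty)$ such that
\[
U_x\geq\alpha_x*\beta,\qquad x\in K.
\]
\end{enumerate}
\end{theorem}

Condition (iii) is a minorization in which each starting point may use its own time shift. Conditions of this kind appear as hypotheses in Markov renewal theory \citep{athreya1978b,ney1987}. Here (iii) is also necessary, even for regeneration at anticipating times. Theorem \ref{thm:criterion} concerns a post-regeneration law common to all initial states, as in discrete time; we do not characterize the case in which that law may vary with the initial state.

\textbf{Discrete-event systems.} Generalized semi-Markov processes (GSMPs) are the standard model for systems driven by iid clocks \citep{glynn1989}. They include multiclass queueing networks under the usual disciplines; see Section \ref{sec:gsmp} for the definition. The known routes to a minorization or to regeneration in such models use positive densities \citep{glynn2006}, unbounded spread-out interarrival times \citep{dai1995}, or renovating events \citep{foss1991}. We show when Harris recurrence is enough by itself.

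The \emph{type} of a law is the set of non-zero parts in its Lebesgue decomposition. It is a nonempty subset of $\{\mathrm d,\mathrm{ac},\mathrm{sc}\}$, for discrete, absolutely continuous and singular continuous.

\begin{theorem}\label{thm:gsmp}
Let $\mathcal T$ be a collection of types. Suppose that
\begin{enumerate}[label=(\alph*)]
\item no type in $\mathcal T$ contains $\mathrm{sc}$, or
\item every type in $\mathcal T$ contains $\mathrm{ac}$.
\end{enumerate}
Then every Harris recurrent GSMP whose clock laws have types in $\mathcal T$ satisfies the conditions of Theorem \ref{thm:criterion}. If both (a) and (b) fail, there is a positive Harris recurrent GSMP with at most four clocks, all of types in $\mathcal T$, that is not wide-sense regenerative under any $P_x$.
\end{theorem}

The failure already occurs in a textbook queue. Let $D_2,D_3,\dots$ be independent, with $D_k$ uniform on $\{0,\dots,k-1\}$, and put
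\begin{equation}\label{eq:digits}
\xi=\sum_{k\text{ odd}}\frac{D_k}{k!},\qquad \zeta=\sum_{k\text{ even}}\frac{D_k}{k!}.
\end{equation}

\begin{theorem}\label{thm:queue}
Consider the $GI/GI/1/2$ queue (one server, one waiting place) with interarrival times distributed as $\frac12+\xi$ and service times distributed as $2+\zeta$. The Markov process formed by the queue length $L$, the residual interarrival time in $(0,1]$, and the residual service time in $(0,3]$ is positive Harris recurrent. From no initial state are there finite random times $R_0<R_1$ such that each $\Theta_{R_i}L$ is independent of $R_i$ and the two shifted processes have the same law.
\end{theorem}

The last assertion concerns $L$ alone, so no other choice of Markov state can restore regeneration.

Section \ref{sec:split} sets up a splitting in space and time. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}, and Theorem \ref{thm:delay} in Section \ref{sec:delay}. Section \ref{sec:gsmp} gives the positive half of Theorem \ref{thm:gsmp}, and Section \ref{sec:queue} gives the negative half together with Theorem \ref{thm:queue}. Measurability and non-explosion are treated in Section \ref{sec:details}.

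\textbf{Use of AI.} This paper was written by an AI system and has not been refereed.

\section{Splitting in Space and Time}\label{sec:split}

In Sections \ref{sec:split}--\ref{sec:delay}, $X$ is Harris recurrent. Let $0=\tau_0<\tau_1<\cdots$ be the epochs of an independent unit-rate Poisson process. The chain $(X(\tau_n))$ is Harris recurrent with respect to $\eta$, with invariant measure $\varpi$ \citep{azema1967}. The law of $(\tau_1,X(\tau_1))$ under $P_x$ is $M_x=e^{-t}U_x$. Write
\[
M_x(dt,dy)=G_{x,y}(dt)\,\bar M_x(dy),
\]
where $\bar M_x$ is the state marginal and $G_{x,y}$ is a probability measure. Recurrence gives $\eta\ll\bar M_x$. Hence the density $r(x,\cdot)$ of the $\eta$-absolutely continuous part of $\bar M_x$ is positive $\eta$-a.e., and
\begin{equation}\label{eq:tilde}
M_x\geq\tilde M_x:=r(x,y)G_{x,y}(dt)\eta(dy).
\end{equation}
For a measure $\beta$ on $\R\times\cS$ and a kernel $N$ from $\cS$ to $\R\times\cS$, put $\beta*N=\int\beta(ds,dz)\,\delta_s*N_z$. The Markov property gives
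\begin{equation}\label{eq:CK}
M_x*M=tM_x\leq U_x.
\end{equation}

Suppose we are given a Borel set $K$ with $\eta(K)>0$, a number $\delta>0$, a probability measure $\phi$, and a kernel $Q$ such that
\begin{equation}\label{eq:split}
Q_x\leq M_x,\qquad Q_x(\R\times\cdot)=\delta\phi,\qquad x\in K.
\end{equation}
Set $Q_x=0$ off $K$. \emph{Mark} a Poisson step of duration $t$ from $x$ to $y$ with probability $(dQ_x/dM_x)(t,y)$, and let $T$ be the time at which the first marked step ends. This is Nummelin's splitting of the sampled chain, as used by \citet{sigman1990}, with the durations retained.

\begin{lemma}[Marked steps]\label{lem:mark}
Under each $P_x$, the time $T$ is finite and $(T,X(T))$ has law
\[
N_x=\delta^{-1}A_x*Q,
\]
where the probability measure $A_x$ on $[0,\infty)\times K$ is the law of the time and state at which the first marked step begins. In particular, $X(T)\sim\phi$. If $X$ is positive recurrent, then
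\begin{equation}\label{eq:mean}
\E_\phi T<\infty,\qquad\int_0^\infty e^{-t}\,\E_{\phi P_t}T\,dt<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The chain visits $K$ infinitely often, and each visit is followed by a marked step with conditional probability $\delta$. So $T<\infty$, and summing over the index of the first marked step gives the formula for $N_x$.

By Wald's identity, $h(x)=\E_xT$ is the mean number of steps up to the first mark. Kac's formula for the split chain gives $\phi(h)=\varpi(\cS)/(\delta\varpi(K))$ \citep[Chapter 5]{nummelin1984}, which is finite in the positive recurrent case. Conditioning on the first step gives $\bar M_x(h)\leq h(x)+\delta\phi(h)$. Integrating against $\phi$ proves \eqref{eq:mean}.
\end{proof}

The next lemma converts a convolution structure into independence.

\begin{lemma}[Alignment]\label{lem:align}
Let $T'$ be a finite randomized stopping time such that, under $P_\mu$, the pair $(T',X(T'))$ has law $\gamma*\beta$, where $\gamma$ and $\beta$ are probability measures on $\R$ and $[-c,c]\times\cS$. For each $b>c$, the law $\mu$ leads to
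\[
\nu_{\beta,b}=\int\beta(d\theta,dy)P_{b-\theta}(y,\cdot),
\]
by a time $R\leq T'+b+c$ with law $\gamma*\delta_b$.
\end{lemma}

\begin{proof}
If $\sigma\sim\gamma$ and $(\theta,Y)\sim\beta$ are independent, then $(\sigma+\theta,Y)$ has the law of $(T',X(T'))$. At time $T'$, use a fresh auxiliary variable to draw $\theta$ from its conditional law given this pair. Then $\sigma=T'-\theta$ has law $\gamma$ and is independent of $(\theta,X(T'))\sim\beta$. Put $R=T'+b-\theta=\sigma+b$. Given $(\sigma,\theta,X(T'))$, the state $X(R)$ has law $P_{b-\theta}(X(T'),\cdot)$. It is therefore independent of $\sigma$, with law $\nu_{\beta,b}$.
\end{proof}

We also need a form of the lemma behind the existence of small sets \citep{jain1967}.

\begin{lemma}[Rectangles]\label{lem:rect}
Let $\lambda_1,\lambda_2,\lambda_3$ be $\sigma$-finite measures on standard Borel spaces, and let $f,g\geq0$ be measurable with
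\[
\iiint f(x,w)g(w,y)\,\lambda_1(dx)\lambda_2(dw)\lambda_3(dy)>0.
\]
Then $\int f(x,w)g(w,y)\lambda_2(dw)$ is bounded away from zero on a rectangle $K\times B$ with $\lambda_1(K)>0$ and $\lambda_3(B)>0$.
\end{lemma}

\begin{proof}
By truncation, assume that $f,g\leq1$ and that the measures are finite. The maps $x\mapsto f(x,\cdot)$ and $y\mapsto g(\cdot,y)$ are measurable into the separable Hilbert space $L^2(\lambda_2)$. By hypothesis, the supports of the two image measures contain points $u$ and $v$ with $\langle u,v\rangle>0$. Take for $K$ and $B$ the preimages of small balls around $u$ and $v$.
\end{proof}

\section{Regeneration Without Delay}\label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The strong Markov property shows that (i) implies (ii). Assume (ii). Let $\alpha_x$ be the law of $T_x$, and let $\beta(dt,dy)=dt\,P_x(X(T_x+t)\in dy)$, which does not depend on $x$. For $F\geq0$, independence gives
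\[
\int F\,d(\alpha_x*\beta)=\E_x\int_{T_x}^\infty F(t,X(t))\,dt\leq\int F\,dU_x.
\]
This is (iii).

Assume (iii). Restricting and rescaling, we may take $\beta$ to be a probability measure on some $[0,c]\times\cS$. By Section \ref{sec:selection}, after shrinking $K$ there are an integer $n\geq2$ and a Borel family of probability measures $\alpha_x$ with $\alpha_x*\beta\leq nM_x$ for $x\in K$. Thus $Q_x=\alpha_x*\beta/n$ satisfies \eqref{eq:split}, with $\delta=1/n$ and $\phi$ the state marginal of $\beta$. By Lemma \ref{lem:mark}, under any $P_\mu$ the pair $(T,X(T))$ has law $\gamma_\mu*\beta$, where
\[
\gamma_\mu=\iint\mu(dx)A_x(ds,dz)\,\delta_s*\alpha_z.
\]
By Lemma \ref{lem:align}, every $\mu$ leads to $\nu_{\beta,b}$, for each $b>c$. If $X$ is positive recurrent, then
\[
\int_c^\infty e^{-b}\,\E_{\nu_{\beta,b}}T\,db\leq\int_0^\infty e^{-t}\,\E_{\phi P_t}T\,dt<\infty.
\]
So $\nu_{\beta,b}$ is a regeneration measure for almost every $b>c$.
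\end{proof}

To verify (iii), we examine the laws $G_{x,y}$. Call a finite measure on $\R\times\cS$ \emph{discrete}, \emph{atomless} or \emph{absolutely continuous in time} if the conditional laws of the time given the state have that property. Equivalently, the measure is concentrated on a Borel set with countable time sections; it vanishes on all such sets; or it is absolutely continuous with respect to $dt\otimes\lambda$ for some finite measure $\lambda$. Each property passes to countable sums and to smaller measures.

Part (a) of the next proposition is essentially the non-singular case of \citet{niemi1986}. We include a short proof.

\begin{proposition}\label{prop:bridge}
Condition (iii) of Theorem \ref{thm:criterion} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item For $x$ in a set of positive $\eta$-measure, $M_x$ has a non-zero part $M^{\mathrm{ac}}_x$ that is absolutely continuous in time.
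\item For $\eta$-almost every $x$, $M_x$ is discrete in time.
\end{enumerate}
In case (a), if $X$ is positive recurrent, then $P_t(x,\cdot)$ converges in total variation for every $x$.
\end{proposition}

\begin{proof}
(a) Let $q(x,t,y)$ be the density of the part of $M_x$ that is absolutely continuous with respect to $dt\otimes\eta$. The measure $M_x*M^{\mathrm{ac}}*\tilde M$ is non-zero, is absolutely continuous with respect to $dt\otimes\eta$, and is at most $t^2M_x/2$. So $q(x,\cdot,\cdot)$ has positive integral for every $x$. By \eqref{eq:CK},
\[
U_x(dt,dy)\geq\Big(\iint q(x,s,w)q(w,t-s,y)\,ds\,\eta(dw)\Big)dt\,\eta(dy).
\]
Lemma \ref{lem:rect}, with $\lambda_1=\eta$ and $\lambda_2=\lambda_3=dt\otimes\eta$, gives (iii) with $\alpha_x=\delta_0$.

With this choice, the proof of Theorem \ref{thm:criterion} gives a cycle length distributed as $b$ plus the starting time of the first marked step. With probability at least $1/2$, that starting time is one of $\tau_1,\tau_2,\dots$, so the cycle law has a non-zero absolutely continuous part. A wide-sense regenerative process whose cycle law has this property and finite mean converges in total variation \citep[Section VI.1]{asmussen2003}.

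(b) Let $D(x,y)$ be the set of atoms of $G_{x,y}$, which is nonempty for $\eta^2$-almost every $(x,y)$. By \eqref{eq:tilde} and \eqref{eq:CK},
\begin{equation}\label{eq:two}
tM_x(dt,dy)\geq\Big(\int r(x,w)r(w,y)(G_{x,w}*G_{w,y})(dt)\,\eta(dw)\Big)\eta(dy).
\end{equation}
For almost every $x$, the left side is concentrated on $\{(t,y):t\in D(x,y)\}$. Therefore
\begin{equation}\label{eq:atoms}
D(x,w)+D(w,y)\subset D(x,y)\qquad\text{for $\eta^3$-almost every }(x,w,y).
\end{equation}
By Fubini's theorem, we can fix a point $o$ and Borel functions with $a(x)\in D(x,o)$ and $b(y)\in D(o,y)$ almost everywhere, such that
\[
v(x,y):=r(x,y)\,G_{x,y}(\{a(x)+b(y)\})>0\qquad\eta^2\text{-a.e.}
\]
Applying \eqref{eq:atoms} again gives $a(x)+b(w)+a(w)+b(y)\in D(x,y)$ for almost every triple. Fixing a suitable $(x,y)$, we see that $a+b$ takes countably many values off an $\eta$-null set. Choose $\ell$ so that $W=\{a+b=\ell\}$ has positive measure. By Lemma \ref{lem:rect}, $\int_Wv(x,w)v(w,y)\eta(dw)\geq\delta>0$ on a rectangle $K\times B$ of positive measure. Now \eqref{eq:two} gives (iii) with
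\[
\alpha_x=\delta_{a(x)+\ell},\qquad\beta(dt,dy)=\delta\cdot\delta_{b(y)}(dt)\,I(y\in B)\,\eta(dy).\qedhere
\]
\end{proof}

\section{Regeneration After a Small Delay}\label{sec:delay}

If $M_x$ is discrete in time for $\eta$-almost every $x$, Theorem \ref{thm:delay} follows from Proposition \ref{prop:bridge}(b) and Theorem \ref{thm:criterion}. For the rest of this section, assume instead that $M_x$ has a non-zero part $M'_x$ that is atomless in time, for $x$ in a set of positive $\eta$-measure.

We first choose a splitting. Apply Lemma \ref{lem:rect} with $f=g=r(x,y)G_{x,y}([0,c_0/2])$, where $c_0$ is large. Together with \eqref{eq:CK}, it gives $K$, $\phi$ and $\delta>0$ such that $\eta(K)>0$ and
\[
M_x([0,c_0]\times\cdot)\geq2\delta\phi,\qquad x\in K.
\]
Let $G^0_{x,y}$ be $G_{x,y}$ conditioned on $[0,c_0]$, or $\delta_0$ where this is undefined. Then $Q_x=\delta\,G^0_{x,y}(dt)\phi(dy)$ satisfies \eqref{eq:split}, and $Q_x\leq M_x/2$. A \emph{run} will mean a stretch of the process up to the end of the next marked step. By Lemma \ref{lem:mark}, the duration and final state of a run from $x$ have law
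\[
N_x(dt,dy)=\Gamma_{x,y}(dt)\phi(dy),\qquad\Gamma_{x,y}=\int A_x(ds,dz)\,\delta_s*G^0_{z,y}.
\]
Put $s(x)=A_x([0,c-c_0]\times K)$, with $c$ so large that $\bar s=\phi(s)>0$. Then
\begin{equation}\label{eq:short}
\Gamma_{x,y}([0,c])\geq s(x)\qquad\text{for all }x,y.
\end{equation}

Considering the event that the fourth step is the first marked one, we get $N_x\geq\frac18M_x*M'*M*Q$. The right side is non-zero and atomless in time. Hence
\begin{equation}\label{eq:nonatomic}
\Gamma_{x,y}\text{ is not purely atomic, on a set of positive $\phi\otimes\phi$-measure.}
\end{equation}

Let $Z_0,Z_1,\dots$ be iid with law $\phi$. For $g\in L^1(\R)$, define
\[
\epsilon_n(g)=\E\,\|g*\Gamma_{Z_0,Z_1}*\cdots*\Gamma_{Z_{n-1},Z_n}\|_1\leq\|g\|_1.
\]
The following lemma says that successive runs flatten every smooth density, and that one particular density is flattened at a summable rate.

\begin{lemma}[Adapted kernel]\label{lem:kernel}
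If $g\in L^1(\R)$ and $\int g=0$, then $\epsilon_n(g)\to0$. Moreover, there is a smooth probability density $\kappa$, supported in $[-3,3]$, with $\sum_n\epsilon_n(\kappa^{(4)})<\infty$.
\end{lemma}

\begin{proof}
Write $\Gamma_{x,y}$ as a mixture over integers $j$ of measures $\delta_j*\Delta_{x,y,j}$, where each $\Delta_{x,y,j}$ is a probability measure on $[0,1]$. Let $\Delta=\Delta_{Z_0,Z_1,J}$, with $J$ drawn according to the mixing weights. Convolution with a probability measure does not increase the $L^1$ norm. Keeping only the factors indexed by the disjoint pairs $(Z_0,Z_1),(Z_2,Z_3),\dots$, we obtain
\[
\epsilon_n(g)\leq\E\,\|g*\Delta_1*\cdots*\Delta_m\|_1,\qquad m=\lfloor n/2\rfloor,
\]
where the $\Delta_i$ are iid copies of $\Delta$.

Let $\Lambda$ be the mean of the convolution of $\Delta$ with its reflection. It is a symmetric law on $[-1,1]$, with Fourier transform $\hat\Lambda=\E|\hat\Delta|^2\in[0,1]$. A law whose transform has modulus one at a non-zero frequency is purely atomic. So \eqref{eq:nonatomic} gives $\hat\Lambda(\omega)<1$ for $\omega\neq0$.

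For $h\in L^2$ supported in $[-1,1]$, put $g_h=(\Lambda-\delta_0)^{*2}*h$. The function $g_h*\Delta_1*\cdots*\Delta_m$ is supported in $[-3,m+3]$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{eq:rate}
\epsilon_n(g_h)\leq\sqrt{m+6}\,\Big(\frac1{2\pi}\int(1-\hat\Lambda)^4\hat\Lambda^m|\hat h|^2\,d\omega\Big)^{1/2}\leq\frac{16\sqrt{m+6}}{(m+4)^2}\,\|h\|_2,
\end{equation}
because $(1-u)^4u^m\leq(4/(m+4))^4$ on $[0,1]$.

The functions $g$ with $\epsilon_n(g)\to0$ form a closed ideal of $L^1(\R)$. It contains every $g_h$, and the transforms $\hat g_h$ have no common zero other than $0$. A point is a set of spectral synthesis \citep[Theorem 7.2.4]{rudin1962}, so the ideal contains every $g$ with $\hat g(0)=0$.

Finally, let $k(t)=\int(|u|-|t|)_+\Lambda(du)$. This function is nonnegative, non-zero and supported in $[-1,1]$, and $k''=2(\Lambda-\delta_0)$. Let $\kappa$ be $k*k*h$, normalized, where $h$ is a smooth probability density supported in $[-1,1]$. Then $\kappa^{(4)}$ is a multiple of $g_h$, and \eqref{eq:rate} gives $\epsilon_n(\kappa^{(4)})=O(n^{-3/2})$.
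\end{proof}

We can now stop all the mass of a smooth initial law in a factorized form.

\begin{proposition}\label{prop:peel}
Suppose that, under $P_\mu$, a randomized stopping time $\tau$ has a smooth compactly supported density $f$ and is independent of $X(\tau)\sim\mu'$. Then there are a finite randomized stopping time $T'$ and a probability measure $\gamma$ such that
\[
(T',X(T'))\sim\gamma*(\kappa\otimes\phi).
\]
If $f$ is a translate of $\kappa$, and $\E_\phi T$ and $\E_{\mu'}T$ are finite, then $\E_\mu T'<\infty$.
\end{proposition}

\begin{proof}
We use densities with respect to $dt\otimes\phi$. Let $\|\cdot\|$ be the corresponding $L^1$ norm, and let $\partial$ denote the time derivative. One run transforms a density $m$ of (time, state) into
\[
(\cL m)(\cdot,y)=\int m(\cdot,x)*\Gamma_{x,y}\,\phi(dx).
\]
Starting at time $\tau$, perform successive runs. The end of the first has density $m_0(\cdot,y)=f*\int\Gamma_{x,y}\,\mu'(dx)$. Define recursively
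\begin{equation}\label{eq:recursion}
a_n(t)=\int s(x)\min_{|u|\leq c+3}m_n(t+u,x)\,\phi(dx),\qquad m_{n+1}(\cdot,y)=(\cL m_n)(\cdot,y)-\kappa*a_n.
\end{equation}
By induction, each $m_n(\cdot,y)$ is smooth with integrable derivatives. If $m_n\geq0$, then the support of $\kappa$ and \eqref{eq:short} give
\[
(\kappa*a_n)(t)\leq\int s(x)\min_{0\leq u\leq c}m_n(t-u,x)\,\phi(dx)\leq(\cL m_n)(t,y)
\]
for all $t,y$. So all the $m_n$ are nonnegative. Also, $p_n=\int m_n(t,y)\,dt$ does not depend on $y$, and $p_0=1$ and $p_n-p_{n+1}=\int a_n$.

For $n\geq0$, if the process has not been stopped before and run $n+2$ ends at time $t$ in state $y$, stop it with probability $(\kappa*a_n)(t)/(\cL m_n)(t,y)$. Call the resulting time $T'$. By induction, $m_n$ is the density of the end of run $n+1$ on the event that the process continues. Hence, on $\{T'<\infty\}$, the pair $(T',X(T'))$ has law
\[
\gamma*(\kappa\otimes\phi),\qquad\gamma(dt)=\sum_na_n(t)\,dt,
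\]
and $P_\mu(T'=\infty)=\lim p_n$.

Two estimates control $p_n$. First, the minimum in \eqref{eq:recursion} differs from $m_n(t,x)$ by at most $\int_{|u|\leq c+3}|\partial m_n(t+u,x)|\,du$. With $C=2c+6$, this gives
\begin{equation}\label{eq:gain}
p_n-p_{n+1}\geq\bar s\,p_n-C\|\partial m_n\|.
\end{equation}
Second, unrolling the recursion gives $m_n=\cL^nm_0-\sum_{k<n}\cL^{n-1-k}(\kappa*a_k)$, where $\kappa*a_k$ is regarded as constant in $y$. Since $\cL$ commutes with $\partial$ and with convolution in time,
\begin{equation}\label{eq:flat}
\|\partial^jm_n\|\leq\epsilon_n(f^{(j)})+\sum_{k<n}(p_k-p_{k+1})\,\epsilon_{n-1-k}(\kappa^{(j)}).
\end{equation}
Take $j=1$. Lemma \ref{lem:kernel} and dominated convergence give $\|\partial m_n\|\to0$. Since $p_n-p_{n+1}\to0$, \eqref{eq:gain} forces $p_n\to0$. Thus $T'$ is finite and $\gamma$ is a probability measure.

Now let $f$ be a translate of $\kappa$. Summing \eqref{eq:flat} with $j=4$ gives
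\[
\sum_n\|\partial^4m_n\|\leq2\sum_n\epsilon_n(\kappa^{(4)})<\infty.
\]
For each $\vartheta>0$, the standard interpolation inequality $\|g'\|_1\leq\vartheta\|g\|_1+C_\vartheta\|g^{(4)}\|_1$ holds. Use it in \eqref{eq:gain} with $\vartheta=\bar s/(2C)$. Since $\|m_n\|=p_n$,
\[
\tfrac12\bar s\,p_n\leq p_n-p_{n+1}+CC_\vartheta\|\partial^4m_n\|,
\]
and so $\sum_np_n<\infty$. On the event that run $n+2$ is performed, its initial state has the sub-probability law $p_n\phi$. Therefore
\[
\E_\mu T'=\E_\mu\tau+\E_{\mu'}T+\Big(\sum_np_n\Big)\E_\phi T<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
Put
\[
\nu=\int\kappa(\theta)\,\phi P_{4-\theta}\,d\theta.
\]
Let $\mu$ be the law of $X(V)$ under $P_{\mu_0}$, and suppose first that $V$ has a smooth density supported in $[0,b]$. Under $P_\mu$, given $X(0)=y$, draw $V'$ from the conditional law of $V$ given $X(V)=y$, and set $\tau=b-V'$. Then $\tau$ has the law of $b-V$, and $X(\tau)$ is independent of $\tau$ with law $\mu_0P_b$. By Proposition \ref{prop:peel} and Lemma \ref{lem:align}, $\mu$ leads to $\nu$.

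A lower semicontinuous density on $(0,\infty)$ is a countable sum of nonnegative smooth functions of compact support. In general, therefore, $\mu$ is a countable mixture of laws that lead to $\nu$. Drawing the index of the mixture from its conditional law given $X(0)$, and then applying the corresponding rule, shows that $\mu$ leads to $\nu$.

It remains to treat $\mu=\nu$. This is the case $\mu_0=\phi$ and $V=4-\theta$ with $\theta\sim\kappa$. Any $b\geq7$ may be used, and the density of $\tau=b-V'$ is a translate of $\kappa$. If $X$ is positive recurrent, \eqref{eq:mean} lets us choose $b$ with $\E_{\phi P_b}T<\infty$. Proposition \ref{prop:peel} then gives $\E_\nu T'<\infty$, and Lemma \ref{lem:align} adds at most $7$ to $T'$. So $\nu$ is a regeneration measure.
\end{proof}

The theorem makes no claim about moments of the initial time $R_0$.

\section{Discrete-event Systems That Regenerate}\label{sec:gsmp}

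A GSMP has countably many discrete states. Each discrete state has finitely many clocks, which run down at nonnegative constant speeds depending on that state, not all zero. The Markov state consists of the discrete state and the positive clock readings. When one or more clocks reach zero, a \emph{transition} is drawn from a countable list, with probabilities that are Borel functions of the discrete state and the readings. The transition specifies the next discrete state, the unexpired clocks that are kept (the others are cancelled), and a law on $(0,\infty)$ for each new clock. New readings are drawn independently.

We assume that there are finitely many clock laws, that the speeds are bounded, and that the number of new clocks per transition is bounded. The process is then non-explosive (Section \ref{sec:explosion}), and as a piecewise deterministic process it is strong Markov \citep{davis1984}.

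Both positive cases of Theorem \ref{thm:gsmp} rest on the following observation.

\begin{lemma}[Rank alternative]\label{lem:rank}
Let $O\subset\R\times\R^k$ be open and connected, let $H:O\to\R^d$ be real analytic, and let $m$ be a finite absolutely continuous measure on $O$. The image of $m$ under $(t,z)\mapsto(t,H(t,z))$ is either discrete in time or absolutely continuous in time. The second case holds if $H$ is affine and constant along a vector with non-zero $t$-component.
\end{lemma}

\begin{proof}
Off a closed Lebesgue-null set, the differentials of $H$ and of $(t,H)$ have their maximal ranks. By the constant rank theorem, the rest of $O$ is covered by countably many open sets on each of which $H$ is a smooth function of a subfamily $u$ of its own coordinates, with independent differentials. If the two ranks agree, we can arrange that $t$ is also a function of $u$, so the image lies on countably many graphs $t=g(y)$. Otherwise $(t,u)$ is a submersion. The image of $m$ under $(t,u)$ is then absolutely continuous, and the second case holds. Under the final hypothesis, the two ranks differ.
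\end{proof}

Case (a) needs no linearity, so we treat a larger class. We work in countable disjoint unions of Euclidean spaces, with Lebesgue measure on each component and unit mass on each copy of $\R^0$. A map is \emph{piecewise analytic} if its domain is covered by countably many Borel sets, on each of which it is the restriction of a real analytic map defined on an open set. Compositions of such maps are piecewise analytic.

Call $X$ piecewise analytic if there are times $0=J_0<J_1<\cdots\to\infty$, noise variables $W_1,W_2,\dots$, and piecewise analytic maps $\Phi,\Psi$ such that
\[
X(J_n+t)=\Phi(X(J_n),t)\quad(0\leq t<J_{n+1}-J_n),\qquad(J_{n+1}-J_n,X(J_{n+1}))=\Psi(X(J_n),W_{n+1}),
\]
and each $(W_1,\dots,W_n)$ has an absolutely continuous law under each $P_x$. No regularity is required of the densities. The class thus includes piecewise deterministic processes with analytic flows and jump maps and arbitrary bounded measurable jump rates.

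\begin{proposition}\label{prop:analytic}
Every Harris recurrent piecewise analytic process satisfies the conditions of Theorem \ref{thm:criterion}. In particular, so does every Harris recurrent GSMP whose clock laws have no singular continuous part.
\end{proposition}

\begin{proof}
On $\{J_n\leq\tau_1<J_{n+1}\}$, the state $X(\tau_1)$ is a piecewise analytic function of $(\tau_1,W_1,\dots,W_n)$, whose law is absolutely continuous. By Lemma \ref{lem:rank}, each $M_x$ is the sum of a measure discrete in time and one absolutely continuous in time. One of the two cases of Proposition \ref{prop:bridge} therefore applies.

For the GSMP, let the component containing $W_n$ record the $n$th transition, which new readings come from atoms, and the values of those atoms. Let the coordinates of $W_n$ be the remaining new readings. Then $\Phi$ and $\Psi$ are piecewise affine.
\end{proof}

In case (b), we shift the time without changing the state by lengthening or shortening earlier sojourns.

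\begin{proposition}\label{prop:ac}
If every clock law of a Harris recurrent GSMP has a non-zero absolutely continuous part, then the conditions of Theorem \ref{thm:criterion} hold. If the GSMP is positive recurrent, it also converges to equilibrium in total variation from every initial state.
\end{proposition}

\begin{proof}
Fix the initial state $x$. Regard each clock, from its setting to its expiry or cancellation, as an individual $k$. Let $z_k$ be its starting value, and let $v_{i,k}$ be its speed during the $i$th sojourn, taken to be zero when it is absent. Let $h_0,h_1,\dots$ be the sojourn lengths, and let $v_i$ be the vector of speeds $v_{i,k}$ of the clocks present at time zero. Then $\sum_ih_iv_i$ converges, being bounded by the initial readings.

Consider the GSMP in which each clock law is replaced by its normalized absolutely continuous part. It is non-explosive, so $\sum_ih_i=\infty$. The affine spaces $\{\lambda:\lambda\cdot v_i=1\text{ for }i\leq n\}$ decrease in $n$. If all were nonempty, they would have a common point $\lambda$, and $\sum_ih_i=\lambda\cdot\sum_ih_iv_i$ would be finite. So one of them is empty. By linear duality, there are $n$ and real numbers $d_0,\dots,d_n$ with
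\begin{equation}\label{eq:pause}
\sum_{i\leq n}d_i=1,\qquad\sum_{i\leq n}d_iv_i=0.
\end{equation}

Call a finite list of transitions, together with the sets of clocks that expire at them, a \emph{scenario}. There are countably many scenarios. Hence some scenario of some length $n$ satisfies \eqref{eq:pause} and has positive probability in the modified process. In the original process, the following event therefore has positive probability: the scenario occurs, all clocks set during it are drawn from the absolutely continuous parts, and $\tau_1$ falls in sojourn $n$. On this event, $\tau_1$ and the vector $z$ of new starting values have an absolutely continuous joint law.

Redefine $h_n$ as the time spent in sojourn $n$ before $\tau_1$. For $i<n$, let $k_i$ be a clock that expires at the end of sojourn $i$, so that $v_{i,k_i}>0$ and $v_{j,k_i}=0$ for $j>i$. The equations
\[
z_{k_i}=\sum_{j\leq i}h_jv_{j,k_i}\quad(i<n),\qquad\tau_1=\sum_{j\leq n}h_j
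\]
form a nonsingular triangular system for $h$. So the readings $z_k-\sum_jh_jv_{j,k}$ at time $\tau_1$ are affine in $(\tau_1,z)$. Add $1$ to $\tau_1$, and add $\sum_jd_jv_{j,k}$ to each new starting value $z_k$. By \eqref{eq:pause}, this adds $d_j$ to each $h_j$ and changes none of these affine functions. By Lemma \ref{lem:rank}, $M_x$ has a non-zero part that is absolutely continuous in time. Proposition \ref{prop:bridge}(a) applies.
\end{proof}

\section{A Queue That Does Not Regenerate}\label{sec:queue}

Splitting the digits of a uniform variable, as in \eqref{eq:digits}, is a classical way to obtain two singular laws with an absolutely continuous convolution \citep{feller1971}. Here $\xi\in[0,1/e]$ and $\zeta\in[0,1-1/e]$ are independent, and $\xi+\zeta$ is uniform on $[0,1]$. Both are atomless. Both are singular, since almost every number has non-zero factorial digits of each parity. Replacing each even-indexed digit $D_k$ by $k-1-D_k$ shows that
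\begin{equation}\label{eq:uniform}
\xi-\zeta\text{ is uniform on }[1/e-1,\,1/e].
\end{equation}

Fix $p\in\{1,\frac12\}$ and consider two independent renewal \emph{streams} with deterministic first epochs. A gap of stream 1 is a copy of $\frac12+\xi$ with probability $p$, and equals $1$ otherwise. A gap of stream 2 is a copy of $2+\zeta$ with probability $p$, and equals $3$ otherwise. Three models carry these streams.

\begin{enumerate}[label=(\Roman*)]
\item There are two unit-speed clocks, with the two gap laws, and each is reset when it expires. Both laws have type $\{\mathrm{sc}\}$ if $p=1$, and type $\{\mathrm d,\mathrm{sc}\}$ if $p=\frac12$.
\item There are two pairs of unit-speed clocks. When either member of a pair expires, both are reset. The first pair consists of a deterministic timer of length $1$ and a clock whose law is the equal mixture of the law of $\frac12+\xi$ and a law $F$ on $[4,5]$. The second pair is the same with $3$ and $2+\zeta$. The reset times form the two streams with $p=\frac12$. The timers have type $\{\mathrm d\}$. By the choice of $F$, the other two clocks can be given type $\{\mathrm{ac},\mathrm{sc}\}$ or type $\{\mathrm d,\mathrm{ac},\mathrm{sc}\}$.
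\item This is the queue of Theorem \ref{thm:queue}, with $p=1$. The arrivals form stream 1. The first service not already in progress at time zero starts at a time determined by the initial state. Each such service contains an arrival, so from then on the server is never idle and the service starts form stream 2.
\end{enumerate}

\begin{proposition}\label{prop:harris}
All three models are positive Harris recurrent.
\end{proposition}

\begin{proof}
Let $d$ be an epoch of stream 2 that follows the first epoch of stream 1, and let $d'$ be the next epoch of stream 2. Condition on all variables drawn before $d$. Let $d+t_0<d+t_1<\cdots$ be the epochs of stream 1 from $d$ on, so that $t_0\leq1$ and all gaps lie in $[\frac12,1]$. At most one of them lies in $(d',d'+\frac12)$. For Borel $B\subset(0,\frac12)$, the conditional probability that one lies in $d'+B$ is at least
\[
p^2\sum_{j\geq0}P\big(t_j+\tfrac12+\xi-2-\zeta\in B\big)=p^2\int_B\E\,\#\big\{j:t_j\in u+\tfrac32-\tfrac1e+[0,1]\big\}\,du\geq p^2\int_Bdu.
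\]
Here $(\xi,\zeta)$ is independent of $t_j$, the equality is \eqref{eq:uniform}, and the last step holds because the interval has length one and lies to the right of $t_0$.

If stream 1 has an epoch at $d'+u$ with $u\in(0,\frac12)$, then the path on the window $[d'+\frac12,d'+1]$ is a fixed function of $u$ and of fresh variables. (In the queue, $L=2$ throughout the window.) The conditional law of the path on this window therefore dominates $p^2/2$ times a fixed law $\Pi$. Let $\eta$ be the normalized mean occupation measure of the window under $\Pi$.

If $\eta(A)>0$, there is $\varepsilon>0$ such that each window, with conditional probability at least $\varepsilon$, spends at least $\varepsilon$ units of time in $A$. The window ends before the epoch of stream 2 that follows $d'$. The conditional Borel--Cantelli lemma, applied along every second epoch, gives Harris recurrence.

The states in which the residual gaps are at most $1$ and $3$ form an absorbing set that is reached from everywhere, so this set carries $\varpi$. From these states, a window as above ends by time $8$. Thus $\bar M_x(A)$ is bounded below on this set whenever $\eta(A)>0$. Choose such an $A$ with $\varpi(A)<\infty$. The identity $\varpi(A)=\int\bar M_x(A)\varpi(dx)$ shows that $\varpi$ is finite.
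\end{proof}

The obstruction to regeneration is visible at very high frequencies. Stream 2 forces the limiting Fourier transform of an independent time to have periodic modulus. For stream 1, this periodicity fixes the number of gaps that have elapsed. Taking weak limits of characters in this way goes back to \citet{sreider1950}.

\begin{lemma}[Rigidity of the count]\label{lem:fourier}
Let $(\xi_j)$ and $(\zeta_j)$ be sequences of iid copies of $\xi$ and $\zeta$. For $i=0,1$, let $R_i$ be a real random variable independent of a real pair $(A_i,B_i)$, and let $N_i,N_i'$ be arbitrary nonnegative random integers with
\[
R_i+A_i\equiv\xi_1+\dots+\xi_{N_i},\qquad R_i+B_i\equiv\zeta_1+\dots+\zeta_{N_i'}\pmod{\tfrac12}.
\]
If $A_0$ and $A_1$ have the same law and $N_0\leq N_1$, then $N_0=N_1$ almost surely.
\end{lemma}

\begin{proof}
Write $\mathbf e(u)=\exp(2\pi\mathrm iu)$ and
\[
f(n)=\E\,\mathbf e(nA_0),\qquad g_i(n)=\E\,\mathbf e(nR_i),\qquad H_i(z)=\E z^{N_i},\qquad\chi(\omega)=\int_0^1\mathbf e(\omega u)\,du.
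\]
Throughout, $k\geq5$ tends to infinity through odd values. For $\omega>0$, define the even integers
\[
n_k(\omega)=\lfloor(k-1)\omega\rfloor\,(k-2)!,\qquad\text{so that}\quad n_k(\omega+1)=n_k(\omega)+(k-1)!.
\]
Since $\sum_{j>l}D_j/j!\leq1/l!$, we have, uniformly in the digits,
\begin{equation}\label{eq:phases}
n_k(\omega)\,\xi\equiv\omega D_k/k+O(1/k),\qquad(k-1)!\,\zeta\equiv O(1/k)\pmod1.
\end{equation}

Let $D_{j,k}$ be the $k$th digit of $\xi_j$. For fixed $n$, the variables $\mathbf e(\omega\sum_{j\leq n}D_{j,k}/k)$ are independent over $k$ and bounded, and their means tend to $\chi(\omega)^n$. By Bessel's inequality, they converge weakly in $L^2$ to that constant. Testing against $I(N_i=n)$ and summing over $n$, we obtain from \eqref{eq:phases}
\begin{equation}\label{eq:limit}
f(n_k(\omega))\,g_i(n_k(\omega))\to H_i(\chi(\omega)).
\end{equation}

The second part of \eqref{eq:phases} gives $\E\,\mathbf e((k-1)!(R_i+B_i))\to1$. By independence, $|g_i((k-1)!)|\to1$. Hence $\mathbf e((k-1)!R_i)-g_i((k-1)!)\to0$ in $L^2$. It follows that, for every integer $m\geq1$,
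\[
|g_i(n_k(\omega+m))|-|g_i(n_k(\omega))|\to0.
\]
Combining this with \eqref{eq:limit}, in which $f$ is the same for both values of $i$, gives
\begin{equation}\label{eq:cross}
|H_0(\chi(\omega))|\,|H_1(\chi(\omega+m))|=|H_1(\chi(\omega))|\,|H_0(\chi(\omega+m))|.
\end{equation}

Because $N_0\leq N_1$, the ratio $\psi=H_1/H_0$ is analytic near $0$. Its Taylor coefficients are real, and $\psi(0)\geq0$. For $0<\omega<1$,
\[
\chi(\omega+m)=e^{\mathrm i\pi\omega}\frac{\sin\pi\omega}{\pi(\omega+m)}
\]
is non-zero, has argument $\pi\omega$, and tends to $0$ as $m\to\infty$. So \eqref{eq:cross} gives $|H_1(\chi(\omega))|=\psi(0)|H_0(\chi(\omega))|$ for $0<\omega<1$. Letting $\omega\downarrow0$ shows that $\psi(0)=1$. For all small $\omega$ we have $H_0(\chi(\omega))\neq0$, and then \eqref{eq:cross} gives $|\psi(\chi(\omega+m))|=1$ for all large $m$.

Suppose that $\psi(z)=1+cz^l+O(z^{l+1})$ with $c\neq0$ and $l\geq1$. Along the ray of argument $\pi\omega$,
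\[
|\psi(z)|^2=1+2c|z|^l\cos(l\pi\omega)+O(|z|^{l+1}).
\]
For small $\omega$ the cosine is non-zero, which contradicts the previous paragraph. Hence $H_0=H_1$. Two ordered random variables with the same law are almost surely equal.
\end{proof}

\begin{proposition}\label{prop:noregen}
Let $Y$ be the state process of model (I) or (II), or the queue length in model (III), with any initial state. There are no finite random times $R_0<R_1$ such that each $\Theta_{R_i}Y$ is independent of $R_i$ and the two shifted processes have the same law.
\end{proposition}

\begin{proof}
We define two waiting times $A(t),B(t)$ that are fixed measurable functions of $\Theta_tY$.

In models (I) and (II), let $t+A(t)$ be the first epoch of stream 1 after $t$ that begins a gap different from $1$. Let $t+B(t)$ be the first epoch of stream 2 after $t$.

In model (III), let $t+A(t)$ be the first upward jump of $L$ after $t$, and let $t+B(t)$ be the second downward jump. These exist because, apart from the initial residual times, arrivals and departures almost surely never coincide. The former is an epoch of stream 1. The latter ends a service that was not in progress at time zero, so it is an epoch of stream 2.

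In each model, let $\frac12+\xi_j$ list the gaps of stream 1 that differ from $1$, and let $2+\zeta_j$ list the gaps of stream 2 that differ from $3$. With $a,b$ the deterministic first epochs,
\[
t+A(t)-a\equiv\xi_1+\dots+\xi_{N(t)},\qquad t+B(t)-b\equiv\zeta_1+\dots+\zeta_{N'(t)}\pmod{\tfrac12}.
\]
Here $N(t)$ and $N'(t)$ count the listed gaps completed by times $t+A(t)$ and $t+B(t)$. The count $N(t)$ is nondecreasing in $t$, and its value determines the epoch $t+A(t)$.

If $R_0<R_1$ were as in the statement, Lemma \ref{lem:fourier} would give $N(R_0)=N(R_1)$. Then $R_0+A(R_0)=R_1+A(R_1)$, so $A(R_0)>A(R_1)$ almost surely. This is impossible for two variables with the same law.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gsmp} and \ref{thm:queue}]
Theorem \ref{thm:queue} is Propositions \ref{prop:harris} and \ref{prop:noregen} for model (III). The positive half of Theorem \ref{thm:gsmp} is Propositions \ref{prop:analytic} and \ref{prop:ac}.

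Suppose that (a) and (b) both fail. If $\mathcal T$ contains $\{\mathrm{sc}\}$ or $\{\mathrm d,\mathrm{sc}\}$, use model (I). Otherwise, the failure of (b) puts $\{\mathrm d\}$ in $\mathcal T$, and the failure of (a) puts $\{\mathrm{ac},\mathrm{sc}\}$ or $\{\mathrm d,\mathrm{ac},\mathrm{sc}\}$ in $\mathcal T$; use model (II). By Propositions \ref{prop:harris} and \ref{prop:noregen}, the chosen model is positive Harris recurrent and violates Definition \ref{def:ws} under every $P_x$.
\end{proof}

\section{Technical Details}\label{sec:details}

\subsection{Measurable versions}

All spaces involved are standard Borel. Radon--Nikodym derivatives and disintegrations of kernels can therefore be chosen jointly Borel in all variables, by martingale convergence along a refining sequence of finite partitions. The parts of the Lebesgue decomposition of a measure on $\R$ are Borel functions of that measure \citep{dubins1964}. This covers $r$, $q$, $G$, $M'$, $M^{\mathrm{ac}}$ and the marking probabilities.

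The set $\{(x,y,t):G_{x,y}(\{t\})>0\}$ is Borel and has countable $t$-sections. The Lusin--Novikov theorem \citep[Theorem 18.10]{kechris1995} thus supplies the Borel selections $a$ and $b$ in Proposition \ref{prop:bridge}.

\subsection{Selection in Theorem \ref{thm:criterion}}\label{sec:selection}

Let $\beta$ be a probability measure on $[0,c]\times\cS$ for which (iii) holds. For $n\geq2$, let $\mathcal D_n$ be the set of pairs $(x,\alpha)$ in which $\alpha$ is a probability measure on $[0,n]$ and $\alpha*\beta\leq nM_x$. The inequality can be checked on a countable generating algebra, so $\mathcal D_n$ is Borel.

Restricting $\alpha_x$ to a bounded interval and normalizing shows that each $x\in K$ lies in the projection of some $\mathcal D_n$. These projections are analytic, hence $\eta$-measurable, and one of them has positive measure. By the Jankov--von Neumann theorem \citep[Theorem 18.1]{kechris1995}, that $\mathcal D_n$ has an $\eta$-measurable selection. The selection is Borel on a Borel subset of positive measure, which we take as the new $K$.

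\subsection{Non-explosion of a GSMP}\label{sec:explosion}

Suppose that at most $b$ clocks are set per transition and that all speeds are at most $v$. Choose $\delta>0$ so that every clock law gives mass less than $1/(4b)$ to $(0,\delta]$. By comparison with iid Bernoulli variables, almost surely, for all large $n$, at most $n/2$ of the clocks set in the first $n$ transitions have starting value at most $\delta$.

Suppose that the transitions accumulate at a finite time $J_\infty$. A clock with starting value above $\delta$ that is set after $J_\infty-\delta/v$ cannot expire before $J_\infty$, and only finitely many clocks are set earlier. Each transition uses up at least one clock. Hence $n\leq n/2+O(1)$, a contradiction.

\end{document}
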